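\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cB}{\overline{B}}

\title{A short proof of rigidity for hyperbolic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Siqueira's geometric rigidity theorem for the family $(w-c)^q=z^p$: the closure of the attracting cycles is finite at a simple centre and a Cantor set at every other nearby parameter. The proof uses one trapping region, made of round disks and independent of the parameter. Outside this region, Cauchy's estimate gives uniform expansion. The same estimate yields hyperbolicity, continuity of the Julia set and branched holomorphic motions. Neither Fatou's theorem on critical orbits nor the hyperbolic metric is needed.
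\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic correspondence is a multivalued map $z\mapsto w$ defined by a polynomial equation in $z$ and $w$. The iteration of such maps includes rational maps, Kleinian groups and matings between the two \cite{BP}. We consider the family $\f_c$ of Siqueira and Smania \cite{SS}, where
\[
\f_c(z)=\{w\in\C : (w-c)^q=z^p\}.
\]
The integers $p>q\ge1$ are fixed and need not be coprime. We put $\beta=p/q$.

An \emph{orbit} is a sequence with $z_{i+1}\in\f_c(z_i)$, and a \emph{cycle} is a periodic orbit in $\C$. If a finite orbit avoids the critical point $0$, each of its steps determines a local holomorphic branch of $\f_c$. The derivative of the composition of these branches is the \emph{multiplier} $\lambda$ of the orbit. A cycle is \emph{repelling} if $|\lambda|>1$ over one period, and \emph{attracting} if $|\lambda|<1$ or if it contains $0$. The \emph{Julia set} $J_c$ is the closure of the union of the repelling cycles. The \emph{dual Julia set} $J_c^*$ is defined in the same way from the attracting cycles.

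\subsection{Geometric rigidity.}
A parameter $a$ is a \emph{simple centre} if $0$ has exactly one bounded orbit under $\f_a$ and this orbit is a cycle. Our main purpose is to give a short proof of the following theorem of Siqueira \cite[Theorem 1.1 and Corollary 3.1.1]{S}.

\begin{thm}[Geometric rigidity]\label{rigidity}
Let $q\ge2$ and let $a$ be a simple centre. Then $J_a^*$ is finite, and $J_c^*$ is a Cantor set for all $c\ne a$ in a neighbourhood of $a$.
\end{thm}

The condition $q\ge2$ is implicit in \cite{S}. For $q=1$ we have a polynomial, and $J_c^*$ is always finite.

\subsection{Hyperbolicity and stability.}
The argument also proves the theorems that accompany rigidity in \cite[Theorems 1.3--1.5]{S}. Let $M_{\beta,0}$ be the set of parameters for which $0$ has a bounded orbit, and let $P_c$ be the closure of $\bigcup_{k>0}\f_c^k(0)$. We write $\omega(z,\f_c)$ and $\alpha(z,\f_c)$ for the sets of limit points in $\hat\C$ of the forward and of the backward orbits of $z$. The point $\infty$ is fixed. Convergence of compact sets refers to the Hausdorff distance $d_H$.

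\begin{thm}[Hyperbolicity and stability]\label{hyp}
There is an open set $H_\beta$, containing all simple centres and the complement of $M_{\beta,0}$, with the following properties.
\begin{itemize}
\item[$(a)$] If $c\in H_\beta$, then $\f_c$ is hyperbolic: a point $z\in\hat\C$ lies outside $J_c$ if and only if $\omega(z,\f_c)\subset J_c^*\cup\{\infty\}$.
\item[$(b)$] If $c\in H_\beta$ and $z\in\C-P_c$, then $\f_c^{-k}(z)\to J_c$ and $\alpha(z,\f_c)=J_c$.
\item[$(c)$] Every $c_0\in H_\beta$ has a neighbourhood $U$ and a normal branched holomorphic motion $\mathbf h:U\times J_{c_0}\to\C$, based at $c_0$, with $\mathbf h_c(J_{c_0})=J_c$ for $c\in U$.
\item[$(d)$] Both $J_c$ and $J_c^*$ depend continuously on $c\in H_\beta$.
\end{itemize}
\end{thm}

The terminology in $(c)$ means that $\mathbf h$ is a multifunction with $\mathbf h_{c_0}(z)=\{z\}$, and that the union of the graphs of all $c\mapsto\mathbf h_c(z)$ is the union of the graphs of a normal family of holomorphic functions on $U$.

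\subsection{The method and earlier work.}
The proof of Theorem \ref{rigidity} in \cite{S}, the only earlier one known to us, builds a chain of disks whose size is adjusted to each parameter and applies the Schwarz--Pick Lemma to its return branches. It then excludes other attracting cycles by extending to $\f_c$ Fatou's theorem that an attracting cycle attracts a critical orbit; this step uniformises an increasing union of disks. Theorem \ref{hyp} requires there a second kind of chain, a topological description of $P_c$, the hyperbolic metric of $\C-P_c$, a shadowing argument and two theorems from \cite{SS}.

We work instead with a single \emph{trap} $T$, formed by a neighbourhood of $\infty$ and small round disks about the remaining points of \emph{all} the critical orbits of $\f_a$, including those that escape. Every $\f_c$ with $c$ near $a$ sends $T$ into itself with a definite margin. Thanks to the margin, a holomorphic disk outside $T$ can be pulled back, enlarged by a fixed factor, and pulled back again indefinitely. Cauchy's estimate then shows that every orbit outside $T$ is uniformly expanding (Theorem \ref{expansion}). This replaces Fatou's theorem, the study of $P_c$ and the hyperbolic metric all at once. Those auxiliary results of \cite{S} are bypassed, not reproved.

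Several ideas are borrowed. It is Siqueira's idea to regard the return branches as an iterated function system. Versions of estimate \eqref{return}, of our use of K\"onig's lemma and of the fixed point argument in Theorem \ref{julia} also occur in \cite{S}. The enlargement is the device from the proof of the Earle--Hamilton fixed point theorem \cite{EH}. Removing an invariant neighbourhood of the critical orbits is classical for rational maps (cf.\ \cite[\S19]{M}), as is the use of normal families to move Julia sets \cite{MSS}. Motions of whole orbits of $\f_c$ come from \cite{SS}. The function in Lemma \ref{finite} is stated to be non-constant in \cite{S}; this also follows from \cite[Theorem B]{MS}, and we prove it directly.

Beyond basic complex analysis we use only K\"onig's lemma (an infinite, finitely branching tree has an infinite branch) and Hutchinson's theorem, which is recalled in Section \ref{cifs}.

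\section{First steps: a trap for the critical point}

Let $a$ be either a simple centre or a point outside $M_{\beta,0}$. In both cases every bounded $\f_a$-orbit of $0$ returns to $0$. Fix $R>|a|+1$ with $R^{\beta-1}\ge3$, such that no $\f_a$-orbit of $0$ meets the circle $|z|=R$. (The last condition excludes only countably many radii.) For $|c-a|<1$,
\begin{equation}\label{escape}
|z|\ge R,\quad w\in\f_c(z)\quad\Longrightarrow\quad |w|\ge|z|^\beta-|c|\ge2|z|.
\end{equation}
Thus an orbit either stays in $|z|<R$ or tends to $\infty$.

\subsection{The trap.}
Consider the finite $\f_a$-orbits $0\mapsto x_1\mapsto\dots\mapsto x_k$ with $k\ge0$ and $0<|x_i|<R$. They form a tree with no infinite branch, so by K\"onig's lemma there are only finitely many. Let $S\ni0$ be the set of their endpoints, let $\ell(x)$ be the greatest length $k$ of one that ends at $x$, and fix $N>\max\ell$. If $x\in S$ and $y\in\f_a(x)$, then
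\begin{equation}\label{order}
y=0,\qquad\text{or}\qquad |y|>R,\qquad\text{or}\qquad y\in S\ \text{ and }\ \ell(y)>\ell(x).
\end{equation}

Put $L=2+\beta R^{\beta-1}$. For $0<\delta<1$ let $\epsilon=\delta^\beta$ and
\[
D_0=\cB(0,\delta),\qquad D_x=\cB(x,L^{\ell(x)}\epsilon)\quad(x\in S-\{0\}),\qquad D_\infty=\{|z|\ge R\}.
\]
When $|y|>R$, the symbol $D_y$ stands for $D_\infty$. Since $S$ is finite and $\epsilon/\delta\to0$ as $\delta\to0$, we can fix $\delta$ so small that
\begin{itemize}
\item[(i)] $L^N\delta^{\beta-1}\le 1/(2p)$;
\item[(ii)] $D_\infty$ and the disks $D_x$, $x\in S$, are pairwise disjoint, and $z\mapsto z^p$ is injective on $D_x$ for $x\in S-\{0\}$;
\item[(iii)] $\cB(y,L^{\ell(x)+1}\epsilon)\subset D_y$ whenever $x\in S$ and $y\in\f_a(x)$.
\end{itemize}
Indeed, (iii) holds for small $\delta$ in the first two cases of \eqref{order}, and always in the third. Define
\[
T=D_\infty\cup\bigcup_{x\in S}D_x,\qquad W=\C-\operatorname{int}T,\qquad V=B(a,\epsilon).
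\]
The set $W$ is a closed round disk with finitely many round holes. Let $W_\epsilon$ be its open $\epsilon$-neighbourhood. From now on, $c\in V$.

For $x\in S-\{0\}$, the $q$ branches of $\f_a$ on $D_x$ are labelled by their values $y$ at $x$. Adding $c-a$ gives the $q$ branches $\varphi_{xy}$ of $\f_c$ on $D_x$. They are injective by (ii), and $|\varphi_{xy}'(z)|=\beta|z|^{\beta-1}\le L-2$.

\begin{lem}[Trap]\label{trap}
We have $\f_c(D_0)\subset D_a$ and $\varphi_{xy}(D_x)\subset D_y$. Moreover, $\f_c(T)\subset T-W_\epsilon$.
\end{lem}

\begin{proof}
Let $r=L^{\ell(x)}\epsilon\ge\epsilon$. On $D_x$ we have $|\varphi_{xy}-y|\le(L-2)r+\epsilon\le Lr-\epsilon$. Likewise $|w-a|\le2\epsilon\le L\epsilon-\epsilon$ for $w\in\f_c(D_0)$. By (iii), the $\epsilon$-neighbourhoods of these images lie in $D_y$ and $D_a$ respectively. By \eqref{escape}, the $\epsilon$-neighbourhood of $\f_c(D_\infty)$ lies in $D_\infty$.
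\end{proof}

In particular, every cycle is contained in $T$ or in $W$. A bounded orbit in $T$ visits disks $D_{x_0},D_{x_1},\dots$ whose centres form an $\f_a$-orbit in $S$, which we call its \emph{itinerary}. The itinerary is a tail of a bounded $\f_a$-orbit of $0$. Hence it runs round the critical cycle if $a$ is a simple centre, and there is no bounded orbit in $T$ if $a\notin M_{\beta,0}$.

\subsection{Expansion.}
By Lemma \ref{trap}, $c\notin W_\epsilon$ and $\f_c^{-1}(W_\epsilon)\subset\C-T\subset W$. So if $h$ is a holomorphic map from a disk into $W_\epsilon$, or a path in $W_\epsilon$, then $(h-c)^q$ has no zeros and admits $p$ continuous $p$-th roots. We call them the \emph{lifts} of $h$. They take values in $W$, and the value of a lift at one point $t$ can be prescribed to be any element of $\f_c^{-1}(h(t))$.

\begin{thm}[Expansion]\label{expansion}
Let $\kappa=1+\epsilon/(3R)$ and $C=2R/\epsilon$. The multiplier of every $\f_c$-orbit $z_0\mapsto\dots\mapsto z_k$ in $W$ satisfies $|\lambda|\ge\kappa^k/C$. In particular, every cycle in $W$ is repelling.
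\end{thm}

\begin{proof}
We construct holomorphic maps $h_i$ from the unit disk $\D$ into $W_\epsilon$ with $h_i(0)=z_i$, beginning with $h_k(t)=z_k+\epsilon t$. Given $h_{i+1}$, take its lift $\tilde h:\D\to W$ with $\tilde h(0)=z_i$ and set
\[
h_i=z_i+\kappa(\tilde h-z_i).
\]
Then $|h_i-\tilde h|\le2R(\kappa-1)<\epsilon$, so $h_i(\D)\subset W_\epsilon$. By the chain rule, $h_0'(0)=\epsilon\kappa^k/\lambda$. Since $|h_0|<2R$, Cauchy's estimate gives $\epsilon\kappa^k/|\lambda|\le2R$. For the last assertion, go round the cycle many times.
\end{proof}

\section{Conformal iterated function systems}\label{cifs}

Let $a$ be a simple centre, with critical cycle $0\mapsto a_1\mapsto\dots\mapsto a_n=0$, where $n$ is the first return time and $a_1=a$. By \eqref{order}, the points $a_1,\dots,a_n$ are distinct and $n-1\le N$. Write $\varphi_j=\varphi_{a_ja_{j+1}}$ and define
\[
G=\varphi_{n-1}\circ\dots\circ\varphi_1:D_a\to D_0,\qquad \F=G\circ\f_c:D_0\to D_0,\qquad b=G(c).
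\]
All three depend on $c$, and $G$ is the identity if $n=1$. The map $G$ is injective and $|G'|\le L^N$. As its itinerary shows, a bounded orbit in $T$ visits $D_0$ every $n$ steps, and these visits form an orbit of the multifunction $\F$.

\begin{lem}\label{finite}
The holomorphic function $c\mapsto b$ has an isolated zero at $a$.
\end{lem}

\begin{proof}
Clearly $b=0$ for $c=a$. Put $Q_0(c,z)=z$ and $Q_{k+1}(c,z)=\prod_u Q_k(c,c+u)$, where $u$ runs over the $q$ roots of $u^q=z^p$, with multiplicity. The product is symmetric in the roots, so each $Q_k$ is a polynomial. It vanishes exactly when $0\in\f_c^k(z)$. Thus every zero of $b$ is a root of $Q_n(c,0)$. This polynomial is not identically zero: if $|c|^{\beta-1}>2$, then $\f_c$ maps $\{|z|\ge|c|\}$ into itself, so $0$ never returns.
\end{proof}

We replace $V$ by a smaller disk about $a$, on which $0<|b|<\delta/2$ for $c\ne a$.

\begin{thm}\label{attractor}
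For every $c\in V$ there is a compact set $\Lambda=\F(\Lambda)\subset D_0$ with the following properties.
\begin{itemize}
\item[$(a)$] $\F^m(A)\to\Lambda$ for every nonempty compact $A\subset D_0$.
\item[$(b)$] If $c=a$, then $\Lambda=\{0\}$. If $c\ne a$ and $q\ge2$, then $\Lambda$ is a Cantor set.
\item[$(c)$] Every cycle in $T$ is attracting. The set $J_c^*$ is a disjoint union of $n$ homeomorphic copies of $\Lambda$, and it contains the limit points of all bounded orbits in $T$.
\end{itemize}
\end{thm}

We recall Hutchinson's theorem \cite[\S3]{H}. Let $g_1,\dots,g_q$ be $\frac12$-Lipschitz self-maps of a compact metric space. Then $A\mapsto\bigcup_ig_i(A)$ is $\frac12$-Lipschitz on nonempty compact sets. Its unique fixed point, the \emph{limit set}, is the closure of the set of fixed points of the finite compositions of the $g_i$. The limit set is the image of $\{1,\dots,q\}^{\mathbb N}$ under the continuous coding map, which is one-to-one if the $g_i$ are injective and have disjoint images.

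\begin{proof}[Proof of Theorem \ref{attractor}]
If $z\in D_0$ and $z'\in\F(z)$, then (i) gives
\begin{equation}\label{return}
|z'-b|\le L^N|z|^\beta\le\frac{|z|}{2p}\le\frac{|z-b|+|b|}{2p}.
\end{equation}
For $c=a$ we have $b=0$, and $(a)$ and $(b)$ follow with $\Lambda=\{0\}$.

Let $c\neq a$ and $\Delta=\cB(b,|b|/p)\subset D_0$. By \eqref{return}, $\F(\Delta)\subset\Delta$. Moreover $\F^m(D_0)\subset\Delta$ for large $m$, because the iterates of $\rho\mapsto(\rho+|b|)/(2p)$ converge to $|b|/(2p-1)<|b|/p$. Since $0\notin\Delta$, the restriction of $\F$ to $\Delta$ consists of the maps
\[
g_i(z)=G(c+u_i(z)),\qquad 1\le i\le q,
\]
where the $u_i$ are the holomorphic $q$-th roots of $z^p$. They satisfy $|g_i'|\le L^N\beta\delta^{\beta-1}\le\frac12$. If $g_i(z)=g_j(z')$, then $u_i(z)=u_j(z')$ and so $z^p=z'^p$. As $|\arg(z/b)|\le\arcsin(1/p)<\pi/p$ on $\Delta$, this forces $z=z'$, and then $i=j$. Hence the $g_i$ are injective with disjoint images, and their limit set $\Lambda$ satisfies $(a)$ and $(b)$.

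To prove $(c)$, put $\Lambda_1=\f_c(\Lambda)$ and $\Lambda_{j+1}=\varphi_j(\Lambda_j)$ for $0<j<n$. The sets $\Lambda_j\subset D_{a_j}$ are disjoint, and the injective maps $\varphi_j$ carry each of them homeomorphically onto the next, ending with $\Lambda_n=\Lambda$. By $(a)$ and continuity, their union contains the limit points of all bounded orbits in $T$, and therefore all cycles in $T$. Such a cycle is attracting: it contains $0$ if $c=a$, and otherwise its multiplier is a product of values of the $g_i'$. By Theorem \ref{expansion} there are no other attracting cycles. Finally, cycles in $T$ pass through a dense subset of $\Lambda$, by Hutchinson's theorem if $c\ne a$. Following them backwards, we see that they pass through a dense subset of each $\Lambda_j$. Therefore
\begin{equation}\label{dual}
J_c^*=\Lambda_1\cup\dots\cup\Lambda_n. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
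By Theorem \ref{attractor}, $J_a^*$ has $n$ points. For $c\in V-\{a\}$, the set $J_c^*$ is a disjoint union of $n$ Cantor sets, hence a Cantor set.
\end{proof}

\section{Stability and hyperbolicity}

We again allow $a\notin M_{\beta,0}$. In that case $T$ contains no bounded orbit, and $J_c^*$ is empty on $V$ by Theorem \ref{expansion}. Thus, for both kinds of $a$ and every $c\in V$:
\begin{itemize}
\item[$(*)$] the repelling cycles are exactly the cycles in $W$; the set $J_c^*\subset\f_c(T)$ is disjoint from $W$; and every orbit that meets $T$ has all its limit points in $J_c^*\cup\{\infty\}$.
\end{itemize}

\begin{thm}[Julia set]\label{julia}
For $c\in V$, the set $J_c$ consists of the points that have an infinite orbit in $W$. Moreover, $\f_c^{-k}(w)\to J_c$ for every $w\in W$.
\end{thm}

\begin{proof}
Let $X$ be the set of points with an infinite orbit in $W$. By K\"onig's lemma it is the nested intersection $\bigcap_k\f_c^{-k}(W)$. So $X$ is compact and nonempty, and $\f_c^{-1}(X)\subset X$.

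Any $w,w'\in W$ are joined in $W$ by a path of length at most $\pi R$: take the segment, and replace each chord across a hole by the shorter arc. By Theorem \ref{expansion}, the $k$-fold lifts of this path have length at most $\eta_k=\pi RC\kappa^{-k}$. Hence $d_H(\f_c^{-k}(w),\f_c^{-k}(w'))\le\eta_k$. Since $X$ is the union of the sets $\f_c^{-k}(w')$ with $w'\in X$, we get $d_H(\f_c^{-k}(w),X)\le\eta_k\to0$.

By $(*)$, $J_c\subset X$. Conversely, let $x\in X$. Then $x\notin T$, so $B=\cB(x,r)\subset W$ for all small $r$. For large $k$ we have $C\kappa^{-k}\le\frac12$, and some $y\in\f_c^{-k}(x)$ satisfies $|y-x|\le r/2$. Lifting the inclusion $B\to W$ $k$ times gives a branch $\phi$ of $\f_c^{-k}$ on $B$ with $\phi(x)=y$ and $|\phi'|\le\frac12$. It maps $B$ into itself, and its fixed point belongs to a cycle in $W$. This cycle is repelling, so $x\in J_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
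Let $H_\beta$ be the union of the disks $V$, over all simple centres $a$ and all $a\notin M_{\beta,0}$. It suffices to work in one such disk.

\medskip\noindent
$(a)$ If $z\in\C-J_c$, then every orbit of $z$ meets $T$ by Theorem \ref{julia}, and $(*)$ applies. If $z\in J_c$, then some orbit of $z$ stays in $W$. It has a limit point in $W$, hence outside $J_c^*\cup\{\infty\}$.

\medskip\noindent
$(b)$ We claim that $\f_c^{-m}(z)\subset W$ for some $m$. Otherwise, since $T$ is forward invariant, K\"onig's lemma gives an infinite backward orbit of $z$ in $T$. By \eqref{escape}, only finitely many of its terms lie in $D_\infty$. By \eqref{order}, the itinerary of the rest passes through $0$ infinitely often. So $a$ is a simple centre, the itinerary follows the critical cycle, and some term lies in $\bigcap_m\F^m(D_0)=\Lambda$. But $\Lambda=\lim\F^m(0)\subset P_c$, and $\f_c(P_c)\subset P_c$ by continuity. Thus $z\in P_c$, a contradiction.

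Theorem \ref{julia} now gives $\f_c^{-k}(z)\to J_c$, and so $\alpha(z,\f_c)\subset J_c$. Given $x\in J_c$, start from $w_0\in\f_c^{-m}(z)$ and use the same theorem to choose $k_i\ge1$ and $w_i\in\f_c^{-k_i}(w_{i-1})$ with $|w_i-x|<1/i$. These points lie on one backward orbit of $z$, so $x\in\alpha(z,\f_c)$.

\medskip\noindent
$(c)$ Consider the sequences of holomorphic functions $\zeta_k:V\to W$, $k\ge0$, such that $(\zeta_k(c))_k$ is an $\f_c$-orbit for every $c\in V$. Let $\mathcal F$ be the family of their initial terms $\zeta_0$. It is bounded, hence normal.

Let $c_0\in V$ and let $(z_k)$ be an $\f_{c_0}$-orbit in $W$. Given $m$, put $\zeta^{(m)}_m\equiv z_m$. For $k=m-1,\dots,0$, let $\zeta^{(m)}_k(c)$ be the holomorphic $p$-th root of $(\zeta^{(m)}_{k+1}(c)-c)^q$ that equals $z_k$ at $c_0$. This root exists on the disk $V$ and takes values in $W$, because $c\notin W$ and $\f_c^{-1}(W)\subset W$. As $m\to\infty$, Montel's theorem and a diagonal argument give a sequence $(\zeta_k)$ as above with $\zeta_k(c_0)=z_k$. Since $c_0$ was arbitrary, Theorem \ref{julia} yields
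\begin{equation}\label{graphs}
J_c=\{\zeta(c):\zeta\in\mathcal F\}\qquad\text{for every } c\in V.
\end{equation}
The required motion on $U=V$ is $\mathbf h_c(z)=\{\zeta(c):\zeta\in\mathcal F,\ \zeta(c_0)=z\}$.

\medskip\noindent
$(d)$ The continuity of $J_c$ follows from \eqref{graphs} and the equicontinuity of $\mathcal F$. If $a\notin M_{\beta,0}$, then $J_c^*$ is empty throughout $V$. If $a$ is a simple centre, then $d_H(\F^{m+1}(0),\Lambda)\le2^{-m}\delta$ for all $c\in V$. This is trivial for $c=a$, and otherwise follows from $\F(0)=\{b\}\subset\Delta$ and Hutchinson's theorem. Each $\F^{m+1}(0)$ depends continuously on $c$. So does the uniform limit $\Lambda$, and by \eqref{dual} so does $J_c^*$.
\end{proof}

\end{document}
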